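# Mixed-norm Fourier restriction to surfaces of revolution from one Gaussian identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Córdoba and Latorre proved that the Fourier transform restricts boundedly from $L^p_{\rm rad}L^2_{\rm zen}L^2_{\rm ang}(\mathbb R^{n+1})$ to $L^2$ of a compact surface of revolution when $1\le p<2n/(n+1)$. We give a short self-contained proof for the full range and every $n\ge2$. It uses no spherical harmonics, Bessel functions or stationary phase. The main estimate comes from a single Gaussian identity, read once at a real and once at an imaginary value of the parameter. The argument also determines exactly which profile curves are admissible.

## 1. Introduction

Let $n\ge2$, and let $S\subset\mathbb R^n$ be the unit sphere with its surface measure. Write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$ and $1/p+1/p'=1$. For $h$ on $\mathbb R^n$ and $f$ on $\mathbb R^n\times\mathbb R$, put

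$$
\|h\|_{p,2}=\Big(\int_0^\infty\Big(\int_S|h(r\theta)|^2d\theta\Big)^{p/2}r^{n-1}dr\Big)^{1/p},
$$

$$
\|f\|_{p,2,2}=\Big(\int_0^\infty\Big(\int_{\mathbb R}\int_S|f(r\theta,y)|^2d\theta\,dy\Big)^{p/2}r^{n-1}dr\Big)^{1/p},
$$

with the usual change when $p=\infty$.

Let $I$ be an interval, and let $g:I\to[0,\infty)$ be continuous and differentiable almost everywhere. On the surface of revolution $\Gamma=\{(g(z)\theta,z):\theta\in S,\ z\in I\}$ we use the norm

$$
\|\hat f\|_{L^2(\Gamma)}^2=\int_I\int_S|\hat f(g(z)\theta,z)|^2\,g(z)^{n-1}\sqrt{1+g'(z)^2}\,d\theta\,dz .
$$

**Theorem 1.** *Let $1\le p<\frac{2n}{n+1}$, and suppose that*

$$
K_p(g):=\operatorname*{ess\,sup}_{z\in I}\ g(z)^{\frac{n-1}2-\frac n{p'}}\big(1+g'(z)^2\big)^{1/4}
$$

*is finite. Then, for every Schwartz function $f$ on $\mathbb R^{n+1}$,*

$$
\|\hat f\|_{L^2(\Gamma)}\le \sqrt{2\pi}\,C_{n,p}\,K_p(g)\,\|f\|_{p,2,2},\tag{1}
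$$

*where $C_{n,p}<\infty$ depends only on $n$ and $p$.*

The exponent of $g$ in $K_p(g)$ is positive, so $K_p(g)<\infty$ whenever $g$ and $g'$ are bounded. That case is the main theorem of Córdoba and Latorre [CL, Theorem 3], whose constant depends on $\sup g$ and $\sup|g'|$ [CL, Remark 6]. Section 4 shows that a condition on $g'$ cannot be omitted. The results of [CL] on exponential sums and on radial multipliers are independent of this theorem and are not treated here.

### Previous proofs

The difficulty in Theorem 1 is already present for a single sphere. Define

$$
E\phi(x)=\int_S\phi(\omega)e^{ix\cdot\omega}\,d\omega .
$$

**Theorem 2** (Vega [V]). *If $\frac{2n}{n-1}<q\le\infty$, then $\|E\phi\|_{q,2}\le C(n,q)\|\phi\|_{L^2(S)}$ for all $\phi\in L^2(S)$.*

Córdoba [C] gave another proof of Theorem 2. The shortest earlier proof I know is that of Carneiro, Oliveira e Silva and Sousa [COS, §2.1]. It expands $\phi$ in spherical harmonics and applies the Fourier–Bessel formula. It then quotes Stempak's asymptotics [Ste] for weighted $L^q$ norms of the Bessel functions $J_\nu$ as $\nu\to\infty$. The work lies in that quoted result, which requires control of $J_\nu(r)$ through the turning point $r\approx\nu$, uniformly in $\nu$. A recent preprint of Xu [X] finds the best constant in Theorem 2 by a finer study of the same Bessel integrals.

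The proof of Theorem 1 in [CL] also uses spherical harmonics. It quotes five pointwise Bessel estimates, splits the orders $\nu$ into three ranges, and subdivides the critical range at scale $\nu^{1/3}$.

### What is new

The main contribution is a proof of Theorem 2, and hence of Theorem 1, in which $\phi$ is never decomposed and no special function occurs. To my knowledge the argument is new. Besides Hölder's and Minkowski's inequalities and Plancherel's theorem, it uses three textbook facts.

* **(F1)** For $\operatorname{Re}\lambda>0$ and the principal branch of the power,
$$\int_{\mathbb R^n}e^{-\lambda|x|^2+ix\cdot\xi}\,dx=(\pi/\lambda)^{n/2}e^{-|\xi|^2/(4\lambda)}.$$
* **(F2)** (Hausdorff–Young.) If $1<b<2$ and $G\in L^b(\mathbb R)$, then $G=\hat H$ for some $H$ with $\|H\|_{b'}\le C\|G\|_b$.
* **(F3)** A tempered distribution whose Fourier transform is supported in $\{0\}$ is a polynomial.

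Sections 2 and 3 contain the whole proof. As a by-product, Section 4 shows that the condition $K_p(g)<\infty$ is necessary and that (1) gives the exact operator norm.

## 2. Proof of Theorem 2

Implicit constants depend only on $n$ and the exponents. Sums over $R$ run over $R=1,2,4,8,\dots$

Assume $\|\phi\|_{L^2(S)}=1$, and put

$$
U(r)=\Big(\int_S|E\phi(r\theta)|^2d\theta\Big)^{1/2},\qquad
M_b(R)=\Big(\frac1R\int_R^{2R}U(r)^b\,dr\Big)^{1/b}.
$$

By Hölder's inequality, $M_b(R)$ is nondecreasing in $b$. By Cauchy–Schwarz, $U\lesssim1$. This settles $q=\infty$, and for finite $q$ it leaves us to prove

$$
\int_1^\infty U(r)^q\,r^{n-1}dr\lesssim1.\tag{2}
$$

**The identity.** Let

$$
F(s)=\tfrac12 s^{(n-2)/2}\,U(\sqrt s)^2\quad(s>0),\qquad F(s)=0\quad(s\le0).
$$

For $\operatorname{Re}\lambda>0$ we compute $\int_{\mathbb R^n}|E\phi(x)|^2e^{-\lambda|x|^2}dx$ in two ways: in polar coordinates with $s=|x|^2$, and by expanding the square and applying (F1). This gives

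$$
\int_{\mathbb R}F(s)e^{-\lambda s}\,ds
=\Big(\frac\pi\lambda\Big)^{n/2}\int_S\int_S e^{-|\omega-\eta|^2/(4\lambda)}\phi(\omega)\overline{\phi(\eta)}\,d\omega\,d\eta
=:\Phi(\lambda).\tag{3}
$$

The middle expression defines $\Phi$ as a continuous function on $\{\operatorname{Re}\lambda\ge0\}\setminus\{0\}$.

Real $\lambda$ will give an $L^2$ bound for $U$. Imaginary $\lambda$ will show that $U$ also dominates the Fourier transform of $F$. Since $F$ is quadratic in $U$, Hausdorff–Young then raises the exponent from $2$ to any number above $4$.

**Step 1: real $\lambda$.** A cap of radius $\delta$ in $S$ has measure $\lesssim\delta^{n-1}$. Hence, for every $\omega\in S$,

$$
\int_Se^{-R^2|\omega-\eta|^2/4}\,d\eta\lesssim\sum_{k\ge0}e^{-k^2/4}\Big(\frac{k+1}R\Big)^{n-1}\lesssim R^{1-n}.
$$

Take $\lambda=R^{-2}$ in (3) and use $2|\phi(\omega)\phi(\eta)|\le|\phi(\omega)|^2+|\phi(\eta)|^2$. We get

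$$
\int_0^{2R}U(r)^2r^{n-1}dr\le e^4\,\Phi(R^{-2})\lesssim R^n\cdot R^{1-n}=R .
$$

Therefore

$$
M_2(R)\lesssim R^{-(n-1)/2}.\tag{4}
$$

**Step 2: imaginary $\lambda$.** On the sphere, $|\omega-\eta|^2=2-2\,\omega\cdot\eta$. So when $\lambda=it$ with $t\in\mathbb R\setminus\{0\}$, the $\omega$-integral in (3) is again a value of $E\phi$:

$$
\Phi(it)=\Big(\frac{\pi}{it}\Big)^{n/2}e^{i/(2t)}\int_S E\phi\Big(-\frac{\eta}{2t}\Big)\overline{\phi(\eta)}\,d\eta .
$$

By Cauchy–Schwarz,

$$
|\Phi(it)|\lesssim|t|^{-n/2}\,U\Big(\frac1{2|t|}\Big).
$$

Let $1<b<2$ and substitute $r=1/(2|t|)$. Then

$$
\int_{\mathbb R}|\Phi(it)|^b\,dt
\lesssim\int_0^\infty U(r)^b\,r^{\frac{nb}2-2}\,dr
\lesssim1+\sum_R R^{\frac{nb}2-1}M_2(R)^b
\lesssim1+\sum_RR^{\frac b2-1}\lesssim1.\tag{5}
$$

On $0<r<1$ we used $U\lesssim1$ and $nb/2>1$. On $r\ge1$ we used $M_b\le M_2$ and (4).

**Step 3: Hausdorff–Young.** Let $2<a<\infty$. By (5) with $b=a'$ and (F2), there is a function $H$ with $\|H\|_a\lesssim1$ and $\hat H(t)=\Phi(it)$. We check that $F=H$.

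The function $F$ has polynomial growth and vanishes for $s\le0$. Hence $F(s)e^{-\varepsilon s}\to F(s)$ as tempered distributions when $\varepsilon\downarrow0$. By (3), the Fourier transform of $F(s)e^{-\varepsilon s}$ is $\Phi(\varepsilon+it)$, which tends to $\Phi(it)$ uniformly on compact subsets of $\mathbb R\setminus\{0\}$. Thus $\hat F-\hat H$ is supported in $\{0\}$, and $F-H$ is a polynomial by (F3). On $(-\infty,0)$ this polynomial equals $-H\in L^a$, so it is zero.

Therefore $\|F\|_a\lesssim1$. Substituting $s=r^2$, this says

$$
\int_0^\infty U(r)^{2a}\,r^{(n-2)a+1}\,dr\lesssim1\qquad(2<a<\infty).\tag{6}
$$

**Step 4: conclusion.** If $q>4$, take $a=q/2$. Since $(n-2)a+1\ge n-1$, (6) implies (2).

If $\frac{2n}{n-1}<q\le4$, then for any $a>2$, (6) gives $M_q(R)\le M_{2a}(R)\lesssim R^{-\frac{n-2}2-\frac1a}$. Hence

$$
\int_1^\infty U(r)^qr^{n-1}dr\lesssim\sum_RR^nM_q(R)^q\lesssim\sum_RR^{\,n-q\left(\frac{n-2}2+\frac1a\right)} .
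$$

As $a\downarrow2$, the last exponent tends to $n-q\frac{n-1}2<0$. So the sum converges for $a$ close enough to $2$, which proves (2). ∎

## 3. Proof of Theorem 1

Let $h$ be a Schwartz function on $\mathbb R^n$ and let $\phi\in L^2(S)$. Since $p'>\frac{2n}{n-1}$, Hölder's inequality and Theorem 2 give

$$
\Big|\int_S\hat h\,\bar\phi\Big|=\Big|\int_{\mathbb R^n}h\,\overline{E\phi}\Big|\le\|h\|_{p,2}\|E\phi\|_{p',2}\lesssim\|h\|_{p,2}\|\phi\|_{L^2(S)} .
$$

Thus

$$
C_{n,p}:=\sup_{h\ne0}\frac{\|\hat h\|_{L^2(S)}}{\|h\|_{p,2}}<\infty .\tag{7}
$$

Applying this to $\rho^{-n}h(\cdot/\rho)$ yields

$$
\int_S|\hat h(\rho\theta)|^2d\theta\le C_{n,p}^2\,\rho^{-2n/p'}\|h\|_{p,2}^2\qquad(\rho>0).\tag{8}
$$

Now put $f_z(x)=\int_{\mathbb R}f(x,y)e^{-iyz}dy$, so that $\hat f(\xi,z)=\widehat{f_z}(\xi)$. Apply (8) with $h=f_z$ and $\rho=g(z)$; the heights at which $g(z)=0$ contribute nothing. Then use Minkowski's integral inequality, which applies because $p\le2$, and Plancherel's theorem in $z$:

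$$
\begin{aligned}
\|\hat f\|_{L^2(\Gamma)}^2
&\le C_{n,p}^2K_p(g)^2\int_{\mathbb R}\|f_z\|_{p,2}^2\,dz\\
&\le C_{n,p}^2K_p(g)^2\Big(\int_0^\infty\Big(\int_{\mathbb R}\int_S|f_z(r\theta)|^2d\theta\,dz\Big)^{p/2}r^{n-1}dr\Big)^{2/p}\\
&=2\pi\,C_{n,p}^2K_p(g)^2\,\|f\|_{p,2,2}^2 .
\end{aligned}
$$

This is (1). ∎

## 4. The hypothesis on the profile is necessary

This section is not needed for the proof. It shows that Theorem 1 covers every profile for which the inequality is true.

**Proposition 3.** *Let $1\le p<\frac{2n}{n+1}$. Suppose that $\|\hat f\|_{L^2(\Gamma)}\le N\|f\|_{p,2,2}$ for all Schwartz $f$, with $N<\infty$. Then $N\ge\sqrt{2\pi}\,C_{n,p}K_p(g)$, where $C_{n,p}$ is given by (7).*

*Proof.* Take $f(x,y)=h(x)\psi(y)$, so that $\|f\|_{p,2,2}^2=\|h\|_{p,2}^2\|\hat\psi\|_2^2/(2\pi)$. Let $\hat\psi\in C_c^\infty(\mathbb R)$ decrease to the indicator of an arbitrary compact subinterval of $I$. Lebesgue's differentiation theorem then gives, for almost every $z\in I$,

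$$
2\pi\,g(z)^{n-1}\sqrt{1+g'(z)^2}\int_S|\hat h(g(z)\theta)|^2d\theta\le N^2\|h\|_{p,2}^2 .
$$

Fix $h$, and apply this to $\rho^nh(\rho\,\cdot)$ for every rational $\rho>0$. This function has Fourier transform $\hat h(\cdot/\rho)$ and norm $\rho^{n/p'}\|h\|_{p,2}$. For $z$ outside a single null set and with $g(z)>0$, let $\rho\to g(z)$. We obtain

$$
2\pi\,g(z)^{n-1-2n/p'}\sqrt{1+g'(z)^2}\;\|\hat h\|_{L^2(S)}^2\le N^2\|h\|_{p,2}^2 .
$$

This also holds, trivially, where $g(z)=0$. Take the essential supremum over $z$ and then the supremum over $h$. ∎

So the restriction operator has norm exactly $\sqrt{2\pi}\,C_{n,p}K_p(g)$. Within the range $1\le p<\frac{2n}{n+1}$ we have the following examples.

* The inequality holds for every bounded Lipschitz profile, even on an unbounded interval.
* For the round sphere, $g(z)=\sqrt{1-z^2}$, it holds exactly when $p\le\frac{2n}{n+2}$.
* For $g(z)=1+\sqrt z$ on $[0,1]$, it fails for every $p$. Thus the assumption $g\in C^1(a,b)$ in [CL] must be read together with the bound on $g'$ used in their proof.

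## 5. Sources of the ingredients

Estimate (4) is the classical Agmon–Hörmander bound [AH]. Proving it with a Gaussian weight is also standard; compare Strichartz [Str]. The algebra in Step 2 is the familiar factorization of the free Schrödinger kernel into a Fourier kernel and two quadratic phases, which are constant on the sphere. When $\phi$ is a single spherical harmonic, (3) becomes Weber's second exponential integral [W, §13.31]. Slicing a surface into spheres is a standard device (see, for example, Nicola [N]), and [CL] also uses Plancherel's theorem in $z$ and Minkowski's inequality.

The new step is to feed (4) back into (3) on the imaginary axis and so obtain (6). This replaces both the spherical-harmonic expansion and the turning-point analysis of the earlier proofs.
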